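# Points on rational normal curves: Pascal's equations, positive geometry, and an exceptional obstruction to normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V(k,n)\subset \mathrm{Gr}(k,n)$ be the closure of the space of $n$ points on a rational normal curve in $\mathbb P^{k-1}$. We prove the Caminata–Giansiracusa–Moon–Schaffler conjecture on its equations, which gives a Pascal theorem for any number of points in any dimension. We prove Lam's conjecture that $V(k,n)$ is a positive geometry for all $k$ and $n$, and we give a recursion for its cohomology class. We also show that $V(k,n)$ is neither normal nor Cohen–Macaulay when $k,n-k\ge6$. The obstruction comes from the exceptional Jordan algebra.

## 1. Introduction

Let $V^\circ(k,n)\subset\mathrm{Gr}(k,n)$ be the set of row spans of matrices $(t_iz_i^j)_{0\le j<k,\,1\le i\le n}$, where the $t_i$ are nonzero and the $z_i$ are distinct. The columns are $n$ points on a rational normal curve, and the Plücker coordinates are
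$$p_I=t_I\Delta_I,\qquad t_I=\prod_{i\in I}t_i,\qquad \Delta_I=\prod_{i<j\in I}(z_j-z_i).\tag{1}$$
The closure $V(k,n)$ is the *ABCT variety* [ABCT]. It is the closure of the image of the Veronese map $\theta:\mathrm{Gr}(2,n)\dashrightarrow \mathrm{Gr}(k,n)$. The corresponding closure in $(\mathbb P^d)^n$, where $d=k-1$, is the *Veronese compactification* $V_{d,n}$ of [CGMS].

For six distinct indices, written $1,\dots,6$, and a disjoint set $J$ of size $k-3$, the *Pascal quartic* is
$$[123J][145J][246J][356J]-[124J][135J][236J][456J].\tag{2}$$

### Previous results

- **Equations.** Speyer and Sturmfels asked for the equations of $V_{d,n}$. Caminata, Giansiracusa, Moon and Schaffler [CGMS] found quartic equations. They conjectured that the common zeros are exactly $V_{d,n}$ together with the configurations lying in a hyperplane, and proved this for $d\le3$ and for $n=d+4$. Caminata and Schaffler [CS] wrote these equations in the form (2) and deduced a Pascal theorem for $d+4$ points.
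- **Positive geometry.** Lam [La] conjectured that $V(k,n)$ is a positive geometry; see also the open problems in [RST]. Shen and Ventura [SV] proved this for $k=3$ and $k=n-3$.
- **Singularities and class.** For $k=3$ the variety is determinantal, Cohen–Macaulay and normal [CGMS, ARS, SV]. Lam asked for the degree and class of $V(k,n)$. Agostini, Ramesh and Shen [ARS] gave a recursion for $k=3$.

### New results

**Theorem A.** *Over an algebraically closed field of any characteristic, the following are equivalent for $W\in\mathrm{Gr}(k,n)$.*

- *(i) $W\in V(k,n)$.*
- *(ii) All Pascal quartics vanish at $W$.*
- *(iii) $W$ is built from points of the varieties $V^\circ(k',n')$ by direct sums and 2-sums.*

*Consequently the conjecture of [CGMS] holds for all $d$ and $n$.*

Combined with the Cayley factorization of (2) in [CS], this is a synthetic statement. Points $P_1,\dots,P_n$ spanning $\mathbb P^d$ lie on a connected curve of degree $d$ if and only if
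$$(P_1P_2\wedge P_4P_5P_J)\vee(P_2P_3\wedge P_5P_6P_J)\vee(P_3P_4\wedge P_6P_1P_J)\vee P_J=0$$
for every choice of six points and of $d-2$ further points $P_J$.

The remaining theorems are over $\mathbb C$, with $2\le k\le n-2$. Write $\mathrm{Gr}_{\ge0}$ for the totally nonnegative Grassmannian.

**Theorem B.** *The set $V(k,n)_{\ge0}=V(k,n)\cap\mathrm{Gr}_{\ge0}$ is the closure of $\theta(\mathrm{Gr}(2,n)_{>0})$, and it is a positive geometry. Its canonical form is the pushforward of that of $\mathrm{Gr}(2,n)_{\ge0}$. Its open faces are the nonempty intersections of $V(k,n)$ with positroid cells. Each is an open ball whose Zariski closure is rational and smooth in codimension one.*

**Theorem C.** *If $k\ge6$ and $n-k\ge6$, then $V(k,n)$ is neither normal nor Cohen–Macaulay.*

Theorem D, stated in §6, is a recursion for the degree and all Schubert coefficients of $V(k,n)$.

We use Lam's definition of a positive geometry [La, Definition 1.20]. Some formulations also require the variety to be normal, and Theorem C shows that $V(k,n)$ itself can fail that requirement. Since all our varieties are smooth in codimension one, normalizing them changes no pole or residue.

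We do not decide normality when $\min(k,n-k)\in\{4,5\}$. Theorem A is set-theoretic, and Remark 2.2 shows that its scheme-theoretic version is false.

## 2. Equations

We allow any finite ordered ground set $E$, and write $V$ and $V^\circ$ when the rank and ground set are clear. For matroid terminology see [Ox].

### Charts

The matroid of $W\subset K^E$ has as its bases the sets $I$ with $p_I(W)\neq0$. If $X$ is a basis and $Y=E\setminus X$, then $W$ is the row span of $[\mathrm{Id}\,|\,A]$ for an $X\times Y$ matrix $A$. The chart matrices of minors of $W$ are the submatrices of chart matrices of $W$. The space $W^\perp$ has chart matrix $-A^{T}$.

By Lagrange interpolation, $V^\circ$ consists in every chart of the Cauchy matrices
$$a_{xy}=\frac{s_xs_y}{z_x-z_y},\qquad s_i\ne0.\tag{3}$$
Let $C(X,Y)$ be their closure. By (3), $V$ is preserved by duality and by adding a zero row or column. A Möbius transformation of the $z_i$ can be absorbed in the $t_i$, so we allow $z_i=\infty$.

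For a $3\times3$ matrix, let $\phi(A)$ be the polynomial $\prod a_{xy}\cdot\det(1/a_{xy})$. Condition (ii) is equivalent to:

> (ii′) In every chart containing $W$, $\phi$ vanishes on all $3\times3$ submatrices.

Indeed, (2) vanishes trivially unless there is a basis $X$ with $J\subset X\subset J\cup\{1,\dots,6\}$. In that case consider the six columns modulo the span of the columns $J$. Up to a nonzero factor, (2) is the determinant of the six quadratic monomials evaluated on these six vectors [CGMS, Remark 3.3]. Three of the vectors are unit vectors, so this determinant is $\pm\phi$ of the corresponding submatrix.

Condition (ii′) is preserved by duality, by taking minors and by rescaling coordinates.

### Sums

Let $E=S\sqcup S'$, with $S$ ordered first, and let $*$ be a new index. Let $W_1\subset K^{S\cup *}$ and $W_2\subset K^{*\cup S'}$ have dimensions $r$ and $r'$, where
$$1\le r\le|S|,\qquad 1\le r'\le|S'|,\qquad r+r'=k+1.\tag{4}$$
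Write their Plücker vectors as $\alpha_1+\beta_1\wedge e_*$ and $\alpha_2+e_*\wedge\beta_2$. Define $W_1\circ W_2$ by the Plücker vector
$$\alpha_1\wedge\beta_2+\beta_1\wedge\alpha_2,\tag{5}$$
whenever this is nonzero. If $*$ is neither a loop nor a coloop on either side, this is the *2-sum*
$$\{(w_1|_S,w_2|_{S'}) : w_i\in W_i,\ w_{1*}=w_{2*}\}.$$
Otherwise it is a direct sum.

Say that $W$ has *type* $(S,r)$ if $|I\cap S|\in\{r-1,r\}$ for every basis $I$. The type is *strict* if both values occur. Type $(S,r)$ is the same as type $(S',r')$. In a chart with $|X\cap S|=r$, type $(S,r)$ means
$$A=\begin{pmatrix}A_1&B\\0&A_2\end{pmatrix},\qquad \operatorname{rank}B\le1,\tag{6}$$
where the rows and columns in $S$ come first.

The type is strict exactly when $B=uv\ne0$ for a column $u$ and a row $v$. Then $W$ is the 2-sum of the spaces with chart matrices $[A_1\,|\,u]$ and $\binom{v}{A_2}$. These are minors of $W$, up to renaming and rescaling one coordinate. Thus *the 2-sum map is a principal $\mathbb G_m$-bundle over the locus of strict type $(S,r)$.*

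If the type is not strict, then $W$ is a direct sum. It still equals $W_1\circ W_2$, where $*$ is added to one summand as a loop and to the other as a coloop.

**Lemma 2.1.** *If $W_1,W_2\in V$, then $W_1\circ W_2\in V$. Direct sums of points of $V$ lie in $V$.*

*Proof.* By continuity assume $W_1,W_2\in V^\circ$. Put $z_*=\infty$ for $W_1$ and $z_*=0$ for $W_2$, with $t_*=1$ in both. Let $W(\epsilon)\in V^\circ$ have parameters $(\epsilon z_i,\epsilon^{1-r}t_i)$ for $i\in S$, and $(z_i,z_i^{1-r}t_i)$ for $i\in S'$. For $I\subset S$, $I'\subset S'$ and $j=|I|$, formula (1) gives, up to a common factor,
$$p_{I\cup I'}(W(\epsilon))=\epsilon^{(j-r)(j-r+1)/2}\;t_I\Delta_I\;t_{I'}\Delta_{I'}\prod_{i\in I'}z_i^{\,j-r+1}\,(1+O(\epsilon)).\tag{7}$$
The limit at $\epsilon=0$ is (5). Every direct sum is obtained by adding loops and coloops and, if necessary, applying $\circ$. ∎

### Proof of Theorem A

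On $V^\circ$ the matrix $(1/a_{xy})$ has rank at most two, and (ii) is a closed condition. So (i) implies (ii). Lemma 2.1 shows that (iii) implies (i).

Assume (ii), and let $M$ be the matroid of $W$. If $M$ is not 3-connected, then $W$ is a direct sum or 2-sum of proper minors, and (iii) follows by induction on $n$.

Suppose $M$ is 3-connected. We show by induction that it is uniform. (This is close to excluded-minor results of Walton and of Chaourar–Oxley [CO].) The claim is clear for $n\le3$. For $n\ge4$, both $M$ and its dual are simple, which settles the cases $k\le2$ and $n-k\le2$. So let $k,n-k\ge3$.

By Tutte's wheels-and-whirls theorem [Ox, Theorem 8.8.4], either $M$ is a wheel or a whirl, or some single-element deletion or contraction of $M$ is 3-connected.

In the first case $M$ has a rank three wheel or whirl as a minor. In the chart given by its spokes, the $3\times3$ matrix has exactly one zero in each row and column. Then $\phi$ is, up to sign, the product of the other six entries. This contradicts (ii′).

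In the second case we may assume by duality that $M\setminus e$ is 3-connected, hence uniform. If $M$ is not uniform, it has a circuit $\Gamma\ni e$ with $3\le|\Gamma|\le k$. Extend $\Gamma\setminus e$ to a basis $X$. Column $e$ of $A$ then has at least one zero entry and at least two nonzero entries. Take three such rows, column $e$, and two other columns. This submatrix has exactly one zero entry, say $a_{11}$, so
$$\phi=\pm a_{12}a_{13}a_{21}a_{31}(a_{22}a_{33}-a_{23}a_{32}).$$
This is nonzero because $M\setminus e$ is uniform, which again contradicts (ii′).

So $M$ is uniform, and it remains to show that $W\in V^\circ$. This is clear if $\min(k,n-k)\le1$. Otherwise $(1/a_{xy})$ has rank two and all its $2\times2$ minors are nonzero. Hence $1/a_{xy}=\det(\lambda_x,\lambda_y)$ for pairwise independent vectors $\lambda_i\in K^2$. In suitable coordinates $\lambda_i=s_i^{-1}(z_i,1)$, which gives (3).

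Finally, the equations of [CGMS] are the Pascal quartics up to sign [CS, §4]. They vanish on $V_{d,n}$ and on configurations in a hyperplane. If they vanish on a spanning configuration, the row span of its matrix lies in $V$. That matrix is then a limit of matrices with row span in $V^\circ$, so the configuration lies in $V_{d,n}$. ∎

**Remark 2.2.** The Pascal quartics do not define $V(4,8)$ as a scheme. By Cauchy's determinant formula, the principal minors $A_R$ of a $4\times4$ Cauchy matrix satisfy
$$A_{1234}A_1A_2A_{34}-A_{12}A_{134}A_{234}=0.$$
This relation has degree two in every row and column, and it contains the squarefree monomial $a_{12}a_{21}a_{13}a_{34}a_{41}a_{24}a_{43}a_{32}$. In this chart a Pascal quartic has degree two in six of the eight rows and columns, and degree $0$ or $4$ in each of the other two. So the Pascal ideal is spanned in this multidegree by products $a_{xy}^2\phi$, which contain no squarefree monomial.

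## 3. Strata and boundary divisors

From now on the field is $\mathbb C$. For a matroid $M$ occurring in $V$, let $V_M^\circ\subset V$ be the set of points with matroid $M$, and let $V_M$ be its closure. By the proof of Theorem A, $M$ is uniform, or is a direct sum or 2-sum of smaller such matroids. In the uniform case $V_M^\circ=V^\circ$. We use this trichotomy for induction on $n$ throughout. The pieces of a connected 2-sum are connected, and conversely.

Let $T=\mathbb G_m^E$ and $Q_M=V_M^\circ/T$, and let $c(M)$ be the number of connected components of $M$. Normalizing the entries of $A$ along a spanning forest of its bipartite support graph gives
$$V_M^\circ\cong\mathbb G_m^{\,n-c(M)}\times Q_M.\tag{8}$$

**Lemma 3.1.** *$Q_M$ is a product of moduli spaces $M_{0,m}$. If $N$ is a minor of $M$, the induced map $Q_M\to Q_N$ is isomorphic to a product of forgetful maps $M_{0,m}\to M_{0,m'}$ with $3\le m'\le m$. These identifications are defined over $\mathbb R$.*

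*Proof.* For uniform $M$, formula (3) shows that $Q_M=M_{0,n}$ if $2\le k\le n-2$, and that $Q_M$ is a point otherwise. Passing to a submatrix forgets some of the $z_i$.

For a direct sum or 2-sum, $Q_M=Q_{M_1}\times Q_{M_2}$. Taking submatrices of (6) shows that a minor of such a sum is a direct sum or 2-sum of minors of the two pieces. Which case occurs depends only on the matroids. Induction finishes the proof. ∎

In particular $V_M^\circ$ is smooth, irreducible and rational.

**The ends of a 2-sum.** Let $M=M_1\circ M_2$ have strict type $(S,r)$, and put $M_0=(M_1\setminus *)\oplus(M_2/*)$. Setting $B=0$ in (6) defines a $T$-equivariant map
$$\rho:V_M^\circ\to V_{M_0}^\circ .$$
It covers a product of forgetful maps $Q_M\to Q_{M_0}$, so it is surjective. The torus can scale $B$ to zero, so $V_{M_0}\subset V_M$.

Conversely, consider a point of $V_M$ whose bases all meet $S$ in $r$ elements. The map setting $B=0$ is defined near this point and fixes it, so the point lies in $V_{M_0}$.

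We call $V_{M_0}$, and its analogue with $S$ and $S'$ exchanged, the two *ends* of $V_M$. Their complement is the *strict locus*. The 2-sum map is a principal $\mathbb G_m$-bundle over the strict locus, with total space open in $V_{M_1}\times V_{M_2}$.

**Lemma 3.2.** *Let $W\in V\cap\mathrm{Gr}_{\ge0}$ have a nonuniform matroid $M$. If $M$ is disconnected, it is a direct sum along a cyclic interval $S$. If $M$ is connected, it is a 2-sum along a cyclic interval $S$ with $2\le|S|\le n-2$.*

*Proof.* Write $x(S)=\sum_{i\in S}x_i$. The base polytope $P_M$ has dimension $n-c(M)$. Since $M$ is a positroid, $P_M$ is cut out of $\{x(E)=k\}$ by inequalities $x(S)\le\text{const}$ for cyclic intervals $S$ (Lam–Postnikov; see [ARW, Proposition 5.6]). If $M$ is disconnected, one of these with $\emptyset\neq S\ne E$ is an equality on $P_M$. This gives the direct sum.

Suppose $M$ is connected. We claim that $P_M$ is also cut out by conditions of the form $r-1\le x(S)\le r$. For uniform matroids, use singletons $S$. For a 2-sum, a point $x$ with $x(E)=k$ lies in $P_M$ if and only if
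$$(x|_S,\ r-x(S))\in P_{M_1}\quad\text{and}\quad(r'-x(S'),\ x|_{S'})\in P_{M_2}.$$
Indeed, the two $*$-coordinates sum to one, so convex combinations of bases on the two sides can be matched as in (5). After taking complements, each condition for $M_1$ or $M_2$ uses a set avoiding $*$. This proves the claim by induction.

Since $M$ is not uniform, $P_M$ has a facet lying on none of the hyperplanes $x_i=0$ or $x_i=1$. This facet appears in both descriptions, and it determines its set $S$ up to complement. So $S$ is the required cyclic interval. ∎

Call a pair $(k,n)$ *full* if $2\le k\le n-2$, or if it is $(1,3)$ or $(2,3)$. In these cases $\dim V(k,n)=2n-4$. Call $(S,r)$ *admissible* if $(r,|S|+1)$ and $(r',|S'|+1)$ are both full. The 2-sums of points of $V^\circ$ of this type form a stratum of dimension $2n-5$. Denote its closure by $D_{S,r}$.

**Lemma 3.3.** *Let $2\le k\le n-2$. Every $W\in V\setminus V^\circ$ has an admissible type $(S,r)$, and hence lies in $D_{S,r}$. If $W\in\mathrm{Gr}_{\ge0}$, then $S$ can be chosen to be a cyclic interval.*

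*Proof.* We first find a type satisfying (4) with $|S|,|S'|\ge2$, using Lemma 3.2 in the nonnegative case.

- If $e$ is a loop or a coloop, take $S=\{e,e+1\}$ with $r=1$ or $r=2$ respectively.
- If there is no loop or coloop and $W$ is a direct sum along $S$, take $r=\operatorname{rank}S$.
- Otherwise use a 2-sum decomposition.

If this type is not admissible, then by symmetry we may assume $|S|\ge3$ and $r\in\{1,|S|\}$. Replace $S$ by two of its elements, consecutive ones if $S$ is an interval. Replace $r$ by $1$ or $2$ respectively. In the first case $k\le n-3$, so $(k,n-1)$ is full. In the second case $k\ge3$, so $(k-1,n-1)$ is full. The new type is therefore admissible.

Finally $W=W_1\circ W_2$ with $W_i\in V$, so $W\in D_{S,r}$ by continuity. ∎

**Proposition 3.4.** *Every irreducible component $D$ of $V_M\setminus V_M^\circ$ is a divisor of the form $V_N$. The variety $V_M$ is smooth at a general point of $D$, and some Plücker coordinate vanishes along $D$ to order exactly one.*

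*Proof.* The boundary is the zero set of a product of Plücker coordinates, so $D$ is a divisor. Direct sums follow by induction, and projective spaces are clear.

*Uniform $M$ with $2\le k\le n-2$.* Here $D=D_{S,r}$. As $I$ ranges over all $k$-sets, $|I\cap S|$ takes at least three consecutive values. So it takes the value $r+1$ or $r-2$. By (7), such a $p_I$ vanishes to order one on an arc through a general point of $D$. It therefore suffices to prove smoothness. We may assume $3\le k\le n-3$, since otherwise $V$ is the Grassmannian. Put $b_{xy}=1/a_{xy}$.

Suppose one piece has three elements. By symmetry and duality assume $|S|=2$ and $r=1$. In a chart with $S\subset Y$, a general point of $D$ has all $a_{xy}\ne0$, and $(b_{xy})$ has rank exactly two. Near this point $V$ is identified with the variety of matrices of rank at most two, which is smooth there.

Otherwise both pieces have rank and corank at least two. Use the chart (6), and let $\mathcal O$ be the local ring of $V$ at a general point of $D$. Outside the lower left block, $b_{xy}$ is a unit of $\mathcal O$. Choose $x_1,x_2\in X\cap S$ and $y_1,y_2\in Y\cap S'$, and set
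$$H=(b_{x_iy_j}),\qquad R_x=(b_{xy_1},b_{xy_2}),\qquad L_y=(b_{x_1y},b_{x_2y})^T.$$
Since $(b_{xy})$ has rank two on $V^\circ$, we have $b_{xy}=R_xH^{-1}L_y$.

For $x\in X\cap S$, the vector $R_xH^{-1}$ expresses row $x$ in terms of rows $x_1,x_2$. These two rows have a minor that is a unit of $\mathcal O$: use column $y_1$ and any column in $Y\cap S$. Hence $R_xH^{-1}\in\mathcal O^2$. Similarly $H^{-1}L_y\in\mathcal O^2$ for $y\in Y\cap S'$.

Now consider the four entries of $H$ and, for each of the other $n-4$ indices, the two entries of the appropriate vector
$$R_xH^{-1}\ (x\in S),\qquad R_x\ (x\in S'),\qquad L_y\ (y\in S),\qquad H^{-1}L_y\ (y\in S').$$
These are $2n-4$ elements of $\mathcal O$. Every $b_{xy}$ outside the lower left block is a polynomial in them. Inside that block,
$$a_{xy}=\frac{\det H}{R_x\operatorname{adj}(H)L_y}.$$
At our point $H$ has rank one. Since both pieces are uniform, $R_x$ is not in its row space and $L_y$ is not in its column space. So the denominator is a unit. Thus $\mathcal O$ is a localization of a domain generated by $2n-4=\dim V$ elements, and it is regular.

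*Connected $M=M_1\circ M_2$.* If $D$ meets the strict locus, all claims follow by induction from the principal bundle and (5).

Otherwise $D$ is an end, say $V_{M_0}$. Comparing dimensions in (8) and using Lemma 3.1 shows that $c(M_0)=2$ and that $Q_M\to Q_{M_0}$ is an isomorphism. Let $\tau$ be a nonzero entry of $B$. Then
$$(\rho,\tau):V_M^\circ\to V_{M_0}^\circ\times\mathbb G_m$$
is a map of $(T/\mathbb G_m)$-torsors over $Q_M$, hence an isomorphism. By equivariance, $B/\tau$ is a regular matrix-valued function on $V_{M_0}^\circ$. So a neighbourhood of $V_{M_0}^\circ$ in $V_M$ is $V_{M_0}^\circ\times\mathbb A^1$, with $D=\{\tau=0\}$. ∎

The next lemma gives uniqueness of canonical forms. Rationality alone would not suffice, because $V_M$ may be singular.

**Lemma 3.5.** *If $\dim V_M>0$, a rational top form on $V_M$ with no pole along any divisor is zero.*

*Proof.* By restricting to slices of a product, we may assume $M$ is connected. If $Q_M$ is a point, the normalization of $V_M$ is a complete toric variety, which has no such nonzero form.

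If $\dim Q_M>0$, we prove a stronger statement by induction: a top form vanishes if it is regular on $V_M^\circ$ and along every boundary divisor $V_N$ with $N$ *connected*.

For uniform $M$, all boundary divisors have connected matroids. If $k=n-2$, then $V$ is a Grassmannian and we are done. Otherwise $\theta$ maps the uniform stratum of $\mathrm{Gr}(2,n)$ onto $V^\circ$. It maps a general point of $\{p_{ij}=0\}$ to a general point of $D_{\{i,j\},1}$. So the pullback of the form has no poles on $\mathrm{Gr}(2,n)$, and the form is zero.

Let $M=M_1\circ M_2$, say with $\dim Q_{M_1}>0$. Pull the form back along the principal $\mathbb G_m$-bundle and wedge it with the invariant form on the fibres. The result is regular on $V_{M_1}^\circ\times V_{M_2}^\circ$, and along each boundary divisor $V_{N_1}\times V_{M_2}$ with $N_1$ connected. By induction it vanishes on every general slice $V_{M_1}\times\{W_2\}$. ∎

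## 4. Positive geometry

We recall the definition [ABL, La]. Let $Z$ be an irreducible projective variety over $\mathbb R$. Let $Z_{\ge0}\subset Z(\mathbb R)$ be a semialgebraic set that is the closure of its interior, and suppose this interior is an oriented manifold of dimension $\dim Z$.

The *boundary components* are the irreducible components $C$ of the Zariski closure of $\partial Z_{\ge0}$. Each is equipped with the closure $C_{\ge0}$ of the interior of $C\cap\partial Z_{\ge0}$ in $C(\mathbb R)$, with the boundary orientation.

A point is a positive geometry with form $\pm1$. In positive dimension, $(Z,Z_{\ge0})$ is a *positive geometry* if two conditions hold:

- Its boundary components are positive geometries of one dimension less.
- There is a unique nonzero rational top form with simple poles along them and no other poles, whose residues are their forms.

Put $\sigma_M=V_M^\circ\cap\mathrm{Gr}_{\ge0}$, and call $M$ *positive* if $\sigma_M\neq\emptyset$. A *facet* of $M$ is a positive $N$ such that $V_N$ is a divisor in $V_M$. Bars denote Euclidean closures.

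**Proposition 4.1.** *Let $M$ be positive and $m=\dim V_M$.*

- *(a) There is an open embedding $V_M^\circ\hookrightarrow\mathbb G_m^m$, defined over $\mathbb R$, that takes $\sigma_M$ onto $\mathbb R_{>0}^m$.*
- *(b) $\overline{\sigma_M}=V_M\cap\mathrm{Gr}_{\ge0}$.*
- *(c) $\overline{\sigma_M}\setminus\sigma_M$ is the union of the $\overline{\sigma_N}$ over the facets $N$ of $M$.*

*Proof.* The signed cyclic shift preserves $V$ and $\mathrm{Gr}_{\ge0}$, so any cyclic interval $S$ may be made initial. Formula (5) then has no signs. Hence a sum along $S$ is nonnegative if and only if its pieces can be chosen nonnegative.

(a) We first show that $\sigma_M$ is connected. For sums this follows by induction and Lemma 3.2, and for projective spaces it is clear.

Let $M$ be uniform with $2\le k\le n-2$. For $a<b<c<d$, choose a disjoint $(k-2)$-set $J$. By (1), the ratios
$$\frac{p_{abJ}\,p_{cdJ}}{p_{acJ}\,p_{bdJ}},\qquad \frac{p_{adJ}\,p_{bcJ}}{p_{acJ}\,p_{bdJ}}$$
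are cross-ratios of $z_a,z_b,z_c,z_d$ that sum to one. They are positive on $\sigma_M$. So after a Möbius transformation the $z_i$ are real and increasing, and then all $t_i/t_j$ are positive. Thus $\sigma_M=\theta(\mathrm{Gr}(2,n)_{>0})$, which is connected.

The set $\sigma_M$ is also open and closed in $V_M^\circ(\mathbb R)$, so it is a connected component. Every component of $M_{0,l}(\mathbb R)$ is a positive orthant: place its points, in order, at $0,\,1,\,1+y_1,\,1+y_1+y_2,\dots,\infty$. Now (8) and Lemma 3.1 give (a).

(b) and (c). Direct sums and projective spaces are clear.

Let $M$ be uniform with $2\le k\le n-2$, and let $W\in V\cap\mathrm{Gr}_{\ge0}$ lie outside $\sigma_M$. By Lemma 3.3, $W=W_1\circ W_2$ for an admissible interval type, with nonnegative $W_i\in V$. By induction the $W_i$ are limits of totally positive points of $V$. So $W$ lies in the closure of the positive cell of $D_{S,r}$. That cell lies in $\overline{\sigma_M}$, because the arc (7) through any of its points is totally positive for small $\epsilon>0$. This proves (b) and (c).

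Now let $M=M_1\circ M_2$ be a connected 2-sum along an interval. On the strict locus, (b) and (c) follow by induction. It remains to treat an end $V_{M_0}$, say of codimension $f$.

A forgetful map sends each real component onto a real component, and its fibres are products of open simplices. Together with the action of the positive torus, this shows that $\rho:\sigma_M\to\sigma_{M_0}$ is surjective with fibres homeomorphic to $\mathbb R^f$. Scaling $B$ to zero gives $\sigma_{M_0}\subset\overline{\sigma_M}$. The direct sum case gives $V_{M_0}\cap\mathrm{Gr}_{\ge0}=\overline{\sigma_{M_0}}$, so (b) follows.

If $f=1$, then $M_0$ is a facet. Suppose $f\ge2$, and let $\Phi$ be the fibre over $W_0\in\sigma_{M_0}$. It is a cone in the space of nonzero matrices $B$. Its intersection with the unit sphere is a contractible manifold without boundary, of positive dimension, so it is not compact. Therefore $\Phi$ has a limit point $B\neq0$ outside $\Phi$. The positive multiples of $B$ give boundary points in the strict locus that tend to $W_0$. Hence $W_0$ lies in the closure of a facet, proving (c). ∎

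### Proof of Theorem B

We show by induction on dimension that $(V_M,\overline{\sigma_M})$ is a positive geometry for every positive $M$.

*The boundary.* Let $V_N$ be any boundary divisor. By Proposition 3.4 there is a dense open subset $D'\subset V_N^\circ$, defined over $\mathbb R$, along which $V_M$ is smooth and a ratio of Plücker coordinates is a local equation of $D'$.

Near a real point of $D'$, the set $\sigma_M$ fills at most one of the two sides of $D'(\mathbb R)$, because this ratio is positive on $\sigma_M$. By Proposition 4.1(b), it fills one side exactly when the point lies in $\sigma_N$. So along $D'$ the set $\overline{\sigma_M}$ is a manifold with boundary $\sigma_N\cap D'$.

By Proposition 4.1(c), such boundary points are dense in $\overline{\sigma_M}\setminus\sigma_M$. Hence the interior of $\overline{\sigma_M}$ is $\sigma_M$. Its boundary components are the pairs $(V_N,\overline{\sigma_N})$ for the facets $N$.

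*The form.* Choose coordinates $y_i$ as in Proposition 4.1(a), compatible with the orientation, and put
$$\Omega_M=d\log y_1\wedge\dots\wedge d\log y_m.$$
This form is regular on $V_M^\circ$ and has at most simple poles. Put $\Omega_N=0$ when $N$ is not positive. We identify the residues of $\Omega_M$ through their periods, following the viewpoint of Brown and Dupont [BD].

For every compact $m$-cycle $\gamma$ in $V_M^\circ$,
$$\int_\gamma\Omega_M=(2\pi i)^m\,(\gamma\cdot\sigma_M).\tag{9}$$
Here the intersection number is signed so that (9) holds for the compact torus in $\mathbb G_m^m$. Since that torus generates $H_m(\mathbb G_m^m)$, formula (9) holds for all $\gamma$.

Apply (9) to the Leray tube $\gamma$ over an $(m-1)$-cycle $\gamma'$ in $D'$. The left side becomes $2\pi i\int_{\gamma'}\operatorname{Res}\Omega_M$. The small normal circle at a point of $\sigma_N\cap D'$ meets $\sigma_M$ exactly once, so $\gamma\cdot\sigma_M=\gamma'\cdot\sigma_N$. The signs are local, so they are the same as for a facet of an orthant.

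Thus $\operatorname{Res}\Omega_M$ and $\Omega_N$ have the same periods on $D'$. Both are linear combinations of wedge products of logarithmic differentials of units on $D'$. Such logarithmic forms inject into cohomology [De, 3.2.13–3.2.14]. Therefore
$$\operatorname{Res}_{V_N}\Omega_M=\Omega_N.$$
In particular, there is no pole along $V_N$ unless $N$ is a facet. Uniqueness is Lemma 3.5.

Finally, on $V^\circ$ normalize $z_1=0$, $z_2=1$, $z_n=\infty$ and $t_n=1$. The canonical form is
$$\pm\bigwedge_{i=2}^{n-2}d\log(z_{i+1}-z_i)\wedge\bigwedge_{i=1}^{n-1}d\log t_i.$$
In these coordinates $\theta$ is $(z,t)\mapsto(z,t^{k-1})$, and its pushforward preserves this form. ∎

## 5. Failure of normality

We construct a rational function on a chart of $V(6,12)$ that has no poles along divisors and is not a polynomial.

Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be a graded Lie algebra of matrices. Let $\xi_i\in\mathfrak g_{q_i}$ for $i\in E$, where $n=|E|\ge2$ and $\sum q_i=0$. For a permutation $\pi$ of $E$ without fixed points, put
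$$\mathrm{PT}(\pi)=\prod_i(z_i-z_{\pi(i)})^{-1}.$$
Define
$$f(\xi)=\sum_{\pi\text{ an }n\text{-cycle}}\operatorname{tr}\big(\xi_i\,\xi_{\pi(i)}\cdots\xi_{\pi^{n-1}(i)}\big)\,\mathrm{PT}(\pi),$$
which does not depend on the starting index $i$. This is the familiar connected correlator of a current algebra; compare [FZ].

Inserting $i$ between consecutive elements $a,b$ of a cycle multiplies $\mathrm{PT}$ by $\frac1{z_i-z_b}-\frac1{z_i-z_a}$. So for $n\ge3$ and any $i$,
$$f(\xi)=\sum_{j\ne i}\frac{f(\xi^{ij})}{z_i-z_j},\tag{10}$$
where $\xi^{ij}$ is obtained by deleting $\xi_i$ and replacing $\xi_j$ by $[\xi_i,\xi_j]$.

**Lemma 5.1.** *For general $z$, substitute $z_i\mapsto\epsilon z_i$ for all $i\in S$. Then $f(\xi)=O(\epsilon^{-w(S)})$, where $w(S)=\sum_{i\in S}(1-q_i)$.*

*Proof.* This is clear if $S=\emptyset$ or $n=2$. Otherwise apply (10) with $i\in S$ and use induction on $n$, discarding terms with $[\xi_i,\xi_j]=0$. For $j\in S$, the denominator contributes $\epsilon^{-1}$ and $w$ decreases by one. For $j\notin S$, the denominator stays nonzero and $w$ decreases by $1-q_i\ge0$. ∎

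Now let $E=X\sqcup Y$ with $|X|=|Y|=6$, and take $\xi_x\in\mathfrak g_1$ and $\xi_y\in\mathfrak g_{-1}$. In the parameters (3), put
$$F=f(\xi)\prod_{i\in E}s_i^2.$$
If $\pi$ interchanges $X$ and $Y$, then $\mathrm{PT}(\pi)\prod s_i^2$ is, up to sign, a monomial in the $a_{xy}$. Every monomial of degree two in each row and column arises in this way. Ratios of $\mathrm{PT}$ factors are regular functions on $M_{0,12}$. So $F$ is a regular function on $V^\circ$, of degree two in each row and column.

**Lemma 5.2.** *$F$ has no pole along any divisor of $C(X,Y)$.*

*Proof.* A boundary divisor meeting this chart is $D_{S,r}$ with $|X\cap S|=r$, after exchanging $S$ and $S'$ if necessary. Substitute $z_i\mapsto\epsilon z_i$ for $i\in S$, and $s_y\mapsto\epsilon s_y$ for $y\in Y\cap S$. As $\epsilon\to0$, the matrix (3) tends to (6) with $u=(s_x)$ and $v=(-s_y/z_y)$. This is a general point of $D_{S,r}$, where $V$ is smooth.

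Since $w(S)=2|Y\cap S|$, Lemma 5.1 shows that $F$ stays bounded along this arc. So $F$ has no pole along $D_{S,r}$. ∎

Fix $y_0\in Y$. Let $\Lambda$ be a multilinear Lie polynomial in variables indexed by $E\setminus y_0$. Call $\Lambda$ a *special identity* if it vanishes whenever the $X$-variables are block matrices $\left(\begin{smallmatrix}0&*\\0&0\end{smallmatrix}\right)$ and the $Y$-variables are block matrices $\left(\begin{smallmatrix}0&0\\ *&0\end{smallmatrix}\right)$.

**Lemma 5.3.** *If $F$ is a polynomial in the $a_{xy}$, then $\operatorname{tr}(\xi_{y_0}\Lambda(\xi))=0$ for every special identity $\Lambda$.*

*Proof.* By homogeneity, $f(\xi)=\sum_\pi\lambda_\pi\mathrm{PT}(\pi)$ for constants $\lambda_\pi$, where $\pi$ runs over the permutations interchanging $X$ and $Y$.

By (10), $\operatorname{Res}_{z_i=z_j}f(\xi)=f(\xi^{ij})$. Given a Lie monomial, take one such residue for each bracket, working from the inside out. Two indices $y_0$ and $j$ remain; multiply by $-(z_{y_0}-z_j)^2$. Summing over the monomials of $\Lambda$ with their coefficients gives a linear operation $\operatorname{Res}_\Lambda$ such that
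$$\operatorname{Res}_\Lambda f(\eta)=\operatorname{tr}(\eta_{y_0}\Lambda(\eta))$$
for every family of matrices $\eta$. We show that it kills each $\mathrm{PT}(\pi)$ in the sum.

Suppose $\pi$ is a single cycle, and let $\eta_i$ be the matrix unit in position $(i,\pi(i))$. Then $\mathrm{PT}(\pi)=f(\eta)$. These matrices have the required block form, so $\operatorname{Res}_\Lambda\mathrm{PT}(\pi)=0$.

Suppose $\pi$ has several cycles. A residue in a variable of a 2-cycle is zero. A nonzero residue in a variable of a longer cycle shortens that cycle by one, up to sign. So every nonzero residue preserves the number of cycles. Two remaining indices can carry only one cycle, so again $\operatorname{Res}_\Lambda\mathrm{PT}(\pi)=0$. ∎

### Proof of Theorem C

Write $\{a,b,c\}=[[a,b],c]$ and $P_ab=\tfrac12\{a,b,a\}$. For $a,c\in\mathfrak g_1$ and $b,d\in\mathfrak g_{-1}$, put $\mathcal D=P_aP_bP_c-P_cP_bP_a$ and
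$$G(a,b,c,d)=\big\{\mathcal Dd,\ d,\ \{a,b,c\}\big\}-\mathcal D\,P_d\{a,b,c\}\ \in\mathfrak g_1.$$
This is a triple-product form of Glennie's identity [Gl]; compare Loos and McCrimmon [LM]. It has total degree six in $a,c$ and five in $b,d$. Let $\Lambda$ be its full linearization, with variables indexed by $X$ and $Y\setminus y_0$.

For block matrices, $\{a,b,c\}=abc+cba$ and $P_ab=aba$. With $\mu=abc$ and $\nu=cba$, we have $\mathcal Dh=\mu h\nu-\nu h\mu$. Both terms of $G$ then expand to
$$\mu d\mu d\nu+\mu d\nu d\nu-\nu d\mu d\mu-\nu d\nu d\mu .$$
So $\Lambda$ is a special identity.

Now let $\mathfrak g=\mathfrak e_7$ in its adjoint representation, with the Tits–Kantor–Koecher grading [Ja]. Both $\mathfrak g_{\pm1}$ are copies of the complexified Albert algebra of Hermitian $3\times3$ octonion matrices, and $\{\,,\,,\}$ is its Jordan triple product. For $b=1$, the expression $G$ is Glennie's identity of degree eight, which fails in the Albert algebra [Gl].

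Here is an explicit substitution. For $p\in\mathbb R^3$ let $\hat p$ be the skew matrix of $p\times(\cdot)$. Let $i_1,i_2,i_3$ be standard imaginary units that generate the octonions. Take
$$a=\sum_ri_r\hat e_r,\qquad b=1,\qquad c=\operatorname{diag}(1,0,-1),\qquad d=ww^T,\quad w=(1,1,1)^T.$$
For anticommuting units $i,i'$ and real symmetric $h$, one has $\{i\hat p,h,i'\hat q\}=ii'\,\widehat{h(p\times q)}$. One finds $\{a,1,c\}=i_3\hat e_3-i_1\hat e_1$, which $P_d$ annihilates. The $i_2i_3$- and $i_1i_2$-components of $\mathcal Dd$ are $\widehat{(1,1,-1)}$ and $\widehat{(-1,1,1)}$. Hence the $(i_1i_2)i_3$-component of $G$ is $4\hat w\ne0$.

So we can choose $\xi$ with $\Lambda(\xi)\neq0$. The Killing form pairs $\mathfrak g_1$ perfectly with $\mathfrak g_{-1}$, so we can also arrange $\operatorname{tr}(\xi_{y_0}\Lambda(\xi))\ne0$. By Lemmas 5.2 and 5.3, $F$ has no poles in codimension one but is not regular on $C(X,Y)$. Thus $V(6,12)$ is not normal.

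For larger $X$ and $Y$, the $6\times6$ chart is a retract of $C(X,Y)$: take a submatrix in one direction and pad with zeros in the other. A retract of a normal domain is normal. So $V(k,n)$ is not normal when $k,n-k\ge6$. It is smooth in codimension one by Proposition 3.4, so by Serre's criterion it is not Cohen–Macaulay. ∎

## 6. Degree and cohomology class

For disjoint nonempty sets $X,Y$, define rational functions $\mu(X,Y)$ of variables $h_i$ as follows.

If $\min(|X|,|Y|)=1$, put $\mu=\prod_{x,y}(h_x-h_y)^{-1}$ when $|X|+|Y|=3$, and $\mu=0$ otherwise.

If $|X|,|Y|\ge2$, choose $x_0\in X$ and $y_0\in Y$, and put
$$\mu(X,Y)=\frac1{h_{x_0}-h_{y_0}}\sum_S\sum_{x\in X\cap S}\Big[(h_x-h_*)\,\mu\big(X\cap S,\,(Y\cap S)\cup *\big)\,\mu\big((X\setminus S)\cup *,\,Y\setminus S\big)\Big]_{h_*=h_x}.$$
The outer sum is over $S\subset X\sqcup Y$ with $y_0\in S$, $x_0\notin S$, $X\cap S\ne\emptyset$ and $Y\setminus S\neq\emptyset$.

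**Theorem D.** *The functions $\mu$ do not depend on the choices. Let $g$ be a homogeneous symmetric polynomial of degree $2n-4$ in the $k$ Chern roots of the dual tautological subbundle. Then*
$$\int_{V(k,n)}g=\sum_{|X|=k}g\big((h_x)_{x\in X}\big)\,\mu(X,[n]\setminus X).$$

Schur polynomials $g$ give all Schubert coefficients of $V(k,n)$, and $g=(\sum h_x)^{2n-4}$ gives its degree.

*Proof.* Give the direction $a_{xy}$ the weight $h_x-h_y$. By the localization formula [Br, §4], it suffices to show that for full pairs $\mu(X,Y)$ is the equivariant multiplicity of $C(X,Y)$ at the origin. This multiplicity is the multidegree divided by $\prod(h_x-h_y)$. The case of three indices is clear.

By Lemma 3.3 and (6), the components of the divisor $a_{x_0y_0}=0$ are the admissible $D_{S,r}$ with $r=|X\cap S|$, $y_0\in S$ and $x_0\notin S$. They are distinct because their zero blocks differ. Each has multiplicity one by (7) and Proposition 3.4. So $h_{x_0}-h_{y_0}$ times the equivariant multiplicity of $C(X,Y)$ is the sum of the equivariant multiplicities of these divisors.

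Fix such an $S$, and let $C_1,C_2$ be the charts of its two pieces. The variety
$$\{([A_1|u],\tbinom v{A_2})\in C_1\times C_2:\ u\ne0\}/\mathbb G_m$$
maps properly and birationally onto the part of $D_{S,r}$ in our chart. It has one torus-fixed point for each $x\in X\cap S$, where $u=e_x$ and all other entries vanish.

Near that point the variety is the slice $u_x=1$ of $C_1\times C_2$, on which the torus acts with $h_*=h_x$. So its equivariant multiplicity there is the bracketed term of the recursion. Under a proper birational map, the equivariant multiplicity at a fixed point is the sum of those at the fixed points above it. This proves the recursion. ∎

For $k=3$ and $n=6$, the recursion gives the multidegree $2\sum h_x-2\sum h_y$ of $\phi$, as it should.
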